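# A SHORT PROOF OF UNIFORM IN BANDWIDTH CONSISTENCY FOR KERNEL-TYPE ESTIMATORS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the theorems of Einmahl and Mason on the almost sure rate, uniformly in the bandwidth, of kernel estimators of densities, regression functions and conditional distribution functions. The usual pairing of Talagrand's inequality with a moment bound is replaced by one elementary estimate, in which the Laplace transform of the supremum of an empirical process is bounded by a multiple of its own square root.

**1. Introduction and statements of main results.** Consider i.i.d. random vectors $X,X_1,X_2,\ldots$ in $\mathbb R^d$ with Lebesgue density $f$. Fix an integrable function $K$ on $\mathbb R^d$ such that

(K.i) $\int K(s)\,ds=1$,

(K.ii) $\kappa:=\sup_s|K(s)|<\infty$.

For $x\in\mathbb R^d$ and $h>0$ put $K_{x,h}(z)=K((x-z)/h^{1/d})$. The kernel density estimator is then

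$$\widehat f_{n,h}(x)=\frac1{nh}\sum_{i=1}^nK_{x,h}(X_i).$$

Giné and Guillou [7] found the almost sure order of $\|\widehat f_{n,h}-\mathbb E\widehat f_{n,h}\|_\infty$ along regular bandwidth sequences. Einmahl and Mason [5], building on [4], obtained a bound valid for all $c\log n/n\le h\le1$ at once, which covers bandwidths chosen from the data. Mason and Swanepoel [10] later gave an abstract formulation.

The proof in [5] has two substantial ingredients. One is Talagrand's concentration inequality [16]. The other is a bound for the expected supremum of a symmetrized empirical process, derived with the help of the Hoffmann–Jørgensen inequality. Later work such as [2, 8] keeps this two-part scheme.

There are other routes to exponential bounds of the required kind. Alexander [1] and Major [9] obtain them without Talagrand's inequality, by long arguments. Panchenko [12] derives Talagrand's inequality from the convex distance inequality on the discrete cube. Portier [13] has recently given an elementary uniform in bandwidth bound with explicit constants, but it has $\log n$ where the result of [5] has

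$$L(n,h):=\log(1/h)\vee\log\log n .$$

These two factors are of the same order only for polynomially small $h$.

Our purpose is to prove the theorems of [5] in full from first principles. We use the inequalities of Jensen, Hölder and Doob, the bound $\cosh x\le e^{x^2/2}$, the Borel–Cantelli lemma and, for unbounded responses, the strong law of large numbers. As in [5], the class $\mathcal K=\{K_{x,h}:x\in\mathbb R^d,\ h>0\}$ is subject to two conditions.

(K.iii) There are $C,\nu>0$ such that, for every probability measure $Q$ and $0<\varepsilon<1$, at most $C\varepsilon^{-\nu}$ balls of $L_2(Q)$-radius $\kappa\varepsilon$ suffice to cover $\mathcal K$.

(K.iv) $\mathcal K$ is pointwise measurable: each of its members is the pointwise limit of a sequence from one fixed countable subclass.

Throughout, $\Gamma$ denotes a finite nonrandom constant, which may depend on everything that is held fixed. Theorems 1–4 are numbered as in [5].

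THEOREM 1. *Let* (K.i)–(K.iv) *hold and let $f$ be bounded. For every $c>0$,*

$$\limsup_{n\to\infty}\ \sup_{c\log n/n\le h\le1}\frac{\sqrt{nh}\,\|\widehat f_{n,h}-\mathbb E\widehat f_{n,h}\|_\infty}{\sqrt{L(n,h)}}\le\Gamma\qquad a.s.\tag{1.1}$$

REMARK 1. In [5] the upper limits are written as constants. They are unaffected by finite permutations of the sample, so the Hewitt–Savage law makes them almost surely constant whenever they are measurable.

We turn to regression. Let $(Y,X),(Y_1,X_1),\ldots$ be i.i.d., with $Y$ real. Let $I\subset\mathbb R^d$ be compact, let $J$ be its closed $\eta$-neighborhood in the maximum norm for some $\eta>0$, and write $\|\psi\|_I=\sup_I|\psi|$. The Nadaraya–Watson estimator and its centering are

$$\widehat m_{n,h}(x)=\frac{\sum_{i=1}^nY_iK_{x,h}(X_i)}{\sum_{i=1}^nK_{x,h}(X_i)},\qquad \bar m_h(x)=\frac{\mathbb E[YK_{x,h}(X)]}{\mathbb EK_{x,h}(X)}.$$

THEOREM 2. *Let $K$ satisfy* (K.i)–(K.iv) *and vanish outside $[-1/2,1/2]^d$, let $f$ be continuous and positive on $J$, and let $b_n\searrow0$. Then*

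$$\limsup_{n\to\infty}\ \sup_{c(\log n/n)^\gamma\le h\le b_n}\frac{\sqrt{nh}\,\|\widehat m_{n,h}-\bar m_h\|_I}{\sqrt{L(n,h)}}\le\Gamma\qquad a.s.\tag{1.2}$$

*in each of the following cases:*

(a) *$|Y|\mathbb 1\{X\in J\}$ is essentially bounded, $\gamma=1$ and $c$ is large enough;*

(b) *$\sup_{z\in J}\mathbb E(|Y|^p\mid X=z)<\infty$ for some $p>2$, $\gamma=1-2/p$ and $c>0$.*

Replacing $Y_i$ and $Y$ by $\mathbb 1\{Y_i\le t\}$ and $\mathbb 1\{Y\le t\}$ in these definitions gives the conditional empirical distribution function $\widehat F_{n,h}(t|x)$ and its centering $\bar F_h(t|x)$.

THEOREM 3. *With $K$, $f$ and $b_n$ as in Theorem* 2 *and $c$ large enough,*

$$\limsup_{n\to\infty}\ \sup_{c\log n/n\le h\le b_n}\ \sup_{t\in\mathbb R}\frac{\sqrt{nh}\,\|\widehat F_{n,h}(t|\cdot)-\bar F_h(t|\cdot)\|_I}{\sqrt{L(n,h)}}\le\Gamma\qquad a.s.\tag{1.3}$$

REMARK 2. The idea of the proof is as follows. Let $Z$ be the supremum of the empirical process. Symmetrization and chaining bound $\mathbb Ee^{\lambda Z}$ in terms of the largest empirical second moment in the class. We enlarge the class by a small multiple of its envelope and by the squares of its members, so that this second moment is controlled by $Z$ itself. The result is an inequality $\mathbb Ee^{\lambda Z}\le\text{const}\cdot(\mathbb Ee^{\lambda Z})^{1/2}$, which we solve.

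Closing an estimate for a Laplace transform in this way is due to Oliveira ([11], Section 4), who did it for sums of rank-one matrices, following Rudelson's argument for expectations [14]. Controlling the random variance through the process of squares is familiar from moment bounds [15, 6], and the chaining is Dudley's [3]. The dyadic blocks and the truncation level come from [5]. Up to constants, Proposition 1 below also follows from Talagrand's inequality and the moment bounds of [5, 6]. What we contribute is the direct proof, through the enlarged class, and the shorter passage from it to the theorems.

REMARK 3. The consistency corollaries of [5] add deterministic bias estimates to Theorems 1–3, and we do not repeat those. Nor do we treat the bracketing variant mentioned in Remark 3 of that paper.

Section 2 contains two propositions on general empirical processes and the proof of Theorem 1. Section 3 proves the general Theorem 4 of [5] and deduces Theorems 2 and 3.

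**2. Proof of Theorem 1.** Let $\xi_1,\xi_2,\ldots$ be i.i.d. with law $P$ on an arbitrary measurable space. For a class $\mathcal G$ of measurable functions write

$$Pg=\int g\,dP,\qquad S_n(g)=\sum_{i=1}^n\bigl(g(\xi_i)-Pg\bigr),\qquad\|S_n\|_{\mathcal G}=\sup_{g\in\mathcal G}|S_n(g)|.$$

Let $\|\cdot\|_Q$ be the $L_2(Q)$-seminorm, and let $G$ be a finite measurable envelope of $\mathcal G$, so that $|g|\le G$ for all $g\in\mathcal G$. We use the entropy condition in the following form, with constants $C\ge1$ and $\nu>0$.

(V) For every finite measure $Q$ with finite support and every $0<\varepsilon\le1$, the class $\mathcal G$ is a union of at most $C\varepsilon^{-\nu}$ sets of $\|\cdot\|_Q$-diameter at most $\varepsilon\|G\|_Q$.

Normalizing $Q$ and taking balls of half the radius, we see that (K.iii) gives (V) for $\mathcal K$ with $G\equiv\kappa$ and a larger $C$. Condition (V) is preserved when we pass to a subclass or enlarge the envelope. It is also preserved when $\mathcal G$ and $G$ are multiplied by the indicator of a set, as one sees by restricting $Q$ to that set. Adjoining one function dominated by $G$ changes $C$ to $C+1$.

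PROPOSITION 1. *Let $\mathcal G$ be countable and satisfy* (V) *with $G\le U$, where $0<U<\infty$. Suppose that $v>0$ and $0<\delta\le1$ satisfy*

$$\sup_{g\in\mathcal G}Pg^2\le v\qquad\text{and}\qquad\delta^2PG^2\le v.$$

*Then for all $n\ge1$ and $t>0$, with $C_1=4^{4\nu+3}(C+1)^4$,*

$$\mathbb P\Bigl\{\max_{m\le n}\|S_m\|_{\mathcal G}\ge37\bigl(\sqrt{nvt}+72Ut\bigr)\Bigr\}\le C_1\delta^{-4\nu}e^{-t}.\tag{2.1}$$

PROOF. By scaling we may take $U=1$. Set

$$\mathcal G_1=\mathcal G\cup\{\delta G\},\qquad\mathcal H=\mathcal G_1\cup\{g^2/2:g\in\mathcal G_1\},$$

$$Z=\|S_n\|_{\mathcal H},\qquad V=\sup_{g\in\mathcal G_1}\sum_{i=1}^ng^2(\xi_i).$$

Since $s\mapsto s^2/2$ is a contraction on $[-1,1]$, the class $\mathcal H$ satisfies (V) with envelope $G$ and with $2(C+1)$ in place of $C$. Since $\sum_ig^2(\xi_i)=nPg^2+2S_n(g^2/2)$, we have

$$V\le nv+2Z.\tag{2.2}$$

Let $R(u)=\sum_{i=1}^n\varepsilon_iu(\xi_i)$, where the $\varepsilon_i$ are independent random signs, independent of the sample. Let $(\xi_i')$ be an independent copy of the sample and let $\lambda>0$. The usual symmetrization gives

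$$\mathbb Ee^{\lambda Z}\le\mathbb E\exp\Bigl(\lambda\sup_{u\in\mathcal H}\Bigl|\sum_{i=1}^n\varepsilon_i\bigl(u(\xi_i)-u(\xi_i')\bigr)\Bigr|\Bigr)\le\mathbb Ee^{2\lambda\|R\|_{\mathcal H}}.\tag{2.3}$$

The first step uses Jensen's inequality and the exchangeability of $\xi_i$ and $\xi_i'$, and the second uses convexity.

Now fix the sample, let $Q$ put unit mass at each $\xi_i$, $i\le n$, and write $\mathbb E_\varepsilon$ for the average over the signs. Every $u\in\mathcal H$ has $\|u\|_Q\le\sqrt V$; in particular, $\delta\|G\|_Q\le\sqrt V$. For $l\ge1$ apply (V) with $\varepsilon=2^{-l}\delta$ and pick a point in each of the resulting sets. This gives a map $\pi_l:\mathcal H\to\mathcal H$ with at most $N_l=2(C+1)(2^l/\delta)^\nu$ values such that

$$\|u-\pi_lu\|_Q\le2^{-l}\sqrt V,\qquad u\in\mathcal H.$$

With $\pi_0u=0$ this also holds for $l=0$. Hence, for each $l\ge1$, the functions $2^l(\pi_lu-\pi_{l-1}u)$, $u\in\mathcal H$, number at most $N_l^2$ and have $\|\cdot\|_Q$-norm at most $3\sqrt V$. Let $M_l$ be the maximum of $|R|$ over these functions. As $R(\pi_lu)\to R(u)$, telescoping yields

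$$\|R\|_{\mathcal H}\le\sum_{l\ge1}2^{-l}M_l.$$

From $\cosh x\le e^{x^2/2}$ we get $\mathbb E_\varepsilon e^{sR(w)}\le e^{s^2\|w\|_Q^2/2}$ for any real $s$ and any function $w$. Bounding the maximum by a sum, we find that $\mathbb E_\varepsilon e^{2\lambda M_l}\le2N_l^2e^{18\lambda^2V}$. Hölder's inequality with exponents $2^l$ and monotone convergence then give

$$\mathbb E_\varepsilon e^{2\lambda\|R\|_{\mathcal H}}\le\prod_{l\ge1}\bigl(2N_l^2e^{18\lambda^2V}\bigr)^{2^{-l}}=Be^{18\lambda^2V},\tag{2.4}$$

where $B=8(C+1)^2(4/\delta)^{2\nu}$, because $\sum2^{-l}=1$ and $\sum l2^{-l}=2$. The two ends of (2.4) are measurable functions of the sample, so the choice of the $\pi_l$ raises no measurability question.

Suppose that $\lambda\le1/72$, so that $36\lambda^2\le\lambda/2$. By (2.3), (2.4), (2.2) and Jensen's inequality,

$$\mathbb Ee^{\lambda Z}\le B\,\mathbb Ee^{18\lambda^2V}\le Be^{18\lambda^2nv}\,\mathbb Ee^{\lambda Z/2}\le Be^{18\lambda^2nv}\bigl(\mathbb Ee^{\lambda Z}\bigr)^{1/2}.$$

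The left side is finite, since $Z\le2n$. Therefore

$$\mathbb Ee^{\lambda Z}\le B^2e^{36\lambda^2nv}.\tag{2.5}$$

Finally, $(e^{\lambda\|S_m\|_{\mathcal H}})_{m\ge1}$ is a submartingale. Choose $1/\lambda=\sqrt{nv/t}+72$, so that $\lambda\le1/72$ and $\lambda^2nv\le t$. Doob's inequality and (2.5) give

$$\mathbb P\Bigl\{\max_{m\le n}\|S_m\|_{\mathcal H}\ge37t/\lambda\Bigr\}\le B^2e^{36t-37t}=C_1\delta^{-4\nu}e^{-t},$$

which implies (2.1). $\square$

The next proposition handles bounded and unbounded envelopes together. When $p=\infty$ we read $1/p$ as $0$.

PROPOSITION 2. *Let $\mathcal G$ be pointwise measurable and satisfy* (V)*, with $G\in L_p(P)$ for some $2<p\le\infty$. Given $c,D>0$, put*

$$\gamma=1-2/p,\qquad a_n=c(\log n/n)^\gamma,\qquad\mathcal G(h)=\{g\in\mathcal G:Pg^2\le Dh\}.$$

*Then, with probability* 1*, for all large $n$,*

$$\|S_n\|_{\mathcal G(h)}\le\Gamma\sqrt{nhL(n,h)}\qquad\text{for every }h\ge a_n.\tag{2.6}$$

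PROOF. If $g_m\to g$ pointwise in $\mathcal G$, then $S_n(g_m)\to S_n(g)$ and $Pg_m^2\to Pg^2$ by dominated convergence. After doubling $D$ we may therefore assume that $\mathcal G$ is countable. We may also assume that $D\ge PG^2$, so that $\mathcal G(h)=\mathcal G(1)$ for $h\ge1$. For $n\ge16$ the function $h\mapsto hL(n,h)$ is increasing. It thus suffices to consider $a_n\le h\le1$.

Let $U_k=(2^k/k)^{1/p}$ if $p<\infty$. If $p=\infty$, let $U_k$ be a fixed positive almost sure bound for $G$. For $j\ge0$ and $k\ge2$ set

$$\mathcal G_{j,k}=\bigl\{g\mathbb 1\{G\le U_k\}:g\in\mathcal G(2^{-j})\bigr\},\qquad t_{j,k}=(2\nu+1)j+2\log k.$$

Apply Proposition 1 to $\mathcal G_{j,k}$, with envelope $G\mathbb 1\{G\le U_k\}$ and with $n=2^k$, $U=U_k$, $v=D2^{-j}$, $\delta=2^{-j/2}$ and $t=t_{j,k}$. The right side of (2.1) is at most $C_1e^{-j}k^{-2}$, which is summable over all pairs $(j,k)$. By the Borel–Cantelli lemma, almost surely, for all large $k$ and all $j\ge0$,

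$$\max_{n\le2^k}\|S_n\|_{\mathcal G_{j,k}}\le37\Bigl(\sqrt{D2^{k-j}t_{j,k}}+72U_kt_{j,k}\Bigr).\tag{2.7}$$

The truncation removes nothing, almost surely, if $p=\infty$. If $p<\infty$, use $|g|\mathbb 1\{G>U_k\}\le U_k^{1-p}G^p$, the identity $2^kU_k^{-p}=k$ and the strong law of large numbers. They show that almost surely, for all large $k$,

$$\max_{n\le2^k}\sup_{g\in\mathcal G}\bigl|S_n(g\mathbb 1\{G>U_k\})\bigr|\le U_k^{1-p}\sum_{i=1}^{2^k}\bigl(G^p(\xi_i)+PG^p\bigr)\le(2PG^p+1)\,kU_k.\tag{2.8}$$

Given a large $n$ and $a_n\le h\le1$, define $k$ and $j$ by $2^{k-1}<n\le2^k$ and $2^{-j-1}<h\le2^{-j}$. Then

$$\mathcal G(h)\subset\mathcal G(2^{-j}),\qquad2^{k-j}\le4nh,\qquad t_{j,k}=O(L(n,h)),\qquad L(n,h)=O(k).$$

Here and below the implied constants are nonrandom and do not depend on $n$ or $h$. So (2.7) and (2.8) give

$$\|S_n\|_{\mathcal G(h)}=O\bigl(\sqrt{nhL(n,h)}+kU_k\bigr).$$

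The second term is absorbed by the first, because monotonicity gives

$$nhL(n,h)\ge na_n\log(1/a_n)\sim c\gamma\,n^{2/p}(\log n)^{2-2/p},$$

and the last expression has the same order as $(kU_k)^2$. $\square$

PROOF OF THEOREM 1. We have $\|K\|_2^2\le\kappa\|K\|_1<\infty$. A change of variables gives

$$\mathbb EK_{x,h}^2(X)\le Dh,\qquad D=\|f\|_\infty\|K\|_2^2.$$

Take $\xi_i=X_i$, $\mathcal G=\mathcal K$ and $p=\infty$ in Proposition 2. Then $K_{x,h}\in\mathcal G(h)$ and $nh(\widehat f_{n,h}(x)-\mathbb E\widehat f_{n,h}(x))=S_n(K_{x,h})$, so (1.1) follows from (2.6). $\square$

**3. Proofs of Theorems 2 and 3.** We now let $Y$ take values in $\mathbb R^r$, and keep $I$, $\eta$ and $J$ as in Section 1. Let $\Phi$ be a pointwise measurable class of measurable functions on $\mathbb R^r$ that satisfies (V) with an envelope $F$. This follows, as for $\mathcal K$, from the polynomial covering bound on $\Phi$ assumed in [5]. To each $\varphi\in\Phi$ attach functions $c_\varphi$ and $d_\varphi$ on $I$, and put

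$$\omega_{\varphi,n,h}(x)=\sum_{i=1}^n\bigl(c_\varphi(x)\varphi(Y_i)+d_\varphi(x)\bigr)K_{x,h}(X_i).$$

THEOREM 4. *Let $K$ satisfy* (K.i)–(K.iv) *and vanish outside $[-1/2,1/2]^d$. Let $f$ be bounded on $J$, and let $\sup_\varphi(\|c_\varphi\|_I+\|d_\varphi\|_I)<\infty$. Assume one of the following:*

(a) *$F(Y)\mathbb 1\{X\in J\}$ is essentially bounded, and $\gamma=1$;*

(b) *$\sup_{z\in J}\mathbb E(F^p(Y)\mid X=z)<\infty$ for some $p>2$, and $\gamma=1-2/p$.*

*Then for every $c>0$ and $0<h_0<(2\eta)^d$,*

$$\limsup_{n\to\infty}\ \sup_{c(\log n/n)^\gamma\le h\le h_0}\ \sup_{\varphi\in\Phi}\frac{\|\omega_{\varphi,n,h}-\mathbb E\omega_{\varphi,n,h}\|_I}{\sqrt{nhL(n,h)}}\le\Gamma\qquad a.s.\tag{3.1}$$

In [5] it is also assumed that $f$ is continuous and positive on $J$ and that the $c_\varphi$ and $d_\varphi$ are equicontinuous. These assumptions are not needed here.

PROOF. Let $\Phi_1=\Phi\cup\{1\}$. Replacing $F$ by $F\vee1$, which preserves (a) and (b), we may assume that $\Phi_1$ satisfies (V) with envelope $F$. Take $\xi_i=(Y_i,X_i)$ and

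$$\mathcal G=\{(y,z)\mapsto\varphi(y)w(z)\mathbb 1_J(z):\varphi\in\Phi_1,\ w\in\mathcal K\},\qquad G(y,z)=\kappa F(y)\mathbb 1_J(z).$$

This class is pointwise measurable, and $G\in L_p(P)$, with $p=\infty$ in case (a).

Condition (V) for $\mathcal G$ follows from the standard argument for products (compare Lemma A.1 of [4]). For any $Q$,

$$\|(\varphi w-\varphi'w')\mathbb 1_J\|_Q\le\kappa\|(\varphi-\varphi')\mathbb 1_J\|_Q+\|(w-w')F\mathbb 1_J\|_Q.$$

Apply (V) at level $\varepsilon/2$ to $\Phi_1$ with the $y$-marginal of $\mathbb 1_J\,dQ$, and to $\mathcal K$ with the $z$-marginal of $F^2\mathbb 1_J\,dQ$. If $\varphi,\varphi'$ lie in one set of the first covering and $w,w'$ lie in one set of the second, each term on the right is at most $\varepsilon\|G\|_Q/2$. So $\mathcal G$ satisfies (V), with the two exponents added.

For $x\in I$ and $h\le h_0$ the function $K_{x,h}$ vanishes outside $J$. Hence $g_{\varphi,x,h}(y,z):=\varphi(y)K_{x,h}(z)$ belongs to $\mathcal G$ for every $\varphi\in\Phi_1$. In both cases (a) and (b) there is a $\beta<\infty$ such that $\mathbb E(F^2(Y)\mid X)\le\beta$ almost surely on $\{X\in J\}$. Conditioning on $X$, we get

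$$Pg_{\varphi,x,h}^2\le Dh,\qquad D=\beta\|f\|_J\|K\|_2^2.$$

Since

$$\omega_{\varphi,n,h}(x)-\mathbb E\omega_{\varphi,n,h}(x)=c_\varphi(x)S_n(g_{\varphi,x,h})+d_\varphi(x)S_n(g_{1,x,h}),$$

Proposition 2 yields (3.1). $\square$

PROOFS OF THEOREMS 2 AND 3. For Theorem 2 let $\Phi$ consist of the identity function, with $F(y)=|y|$. For Theorem 3 let $\Phi=\{\mathbb 1_{(-\infty,t]}:t\in\mathbb R\}$, with $F\equiv1$. The latter class is pointwise measurable, since $t$ can be approached from the right by rationals. It satisfies (V) with $C=\nu=2$: for a probability measure $Q$, group the values of $t$ according to the integer part of $Q((-\infty,t])/\varepsilon^2$.

Suppressing $n$, $h$, $x$ and $\varphi$, write

$$\widehat r=\frac1{nh}\sum_{i=1}^n\varphi(Y_i)K_{x,h}(X_i),\qquad\bar r=\mathbb E\widehat r,\qquad\widehat f=\widehat f_{n,h}(x),\qquad\bar f=\mathbb E\widehat f.$$

Both theorems concern the quantity

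$$\frac{\widehat r}{\widehat f}-\frac{\bar r}{\bar f}=\frac1{\widehat f}\Bigl\{(\widehat r-\bar r)-\frac{\bar r}{\bar f}\,(\widehat f-\bar f)\Bigr\}.\tag{3.2}$$

Apply Theorem 4 with $(c_\varphi,d_\varphi)=(1,0)$ and with $(c_\varphi,d_\varphi)=(0,1)$. Almost surely, for all large $n$,

$$|\widehat r-\bar r|\vee|\widehat f-\bar f|\le\Gamma\sqrt{L(n,h)/(nh)}\tag{3.3}$$

uniformly over $x\in I$, $\varphi\in\Phi$ and $c(\log n/n)^\gamma\le h\le b_n$. Also $|\bar r|\le\sqrt\beta\,\|f\|_J\|K\|_1$ in this range. It remains to keep $\bar f$ and $\widehat f$ away from zero.

Let $f_0=\min_If>0$. By (K.i) and the uniform continuity of $f$ on $J$, we have $\bar f\to f$ uniformly on $I$ as $h\to0$. Thus $\bar f\ge2f_0/3$ for $h\le b_n$ and large $n$.

The ratio $L(n,h)/(nh)$ decreases in $h$. At $h=c(\log n/n)^\gamma$ it tends to $0$ if $\gamma<1$ and to $1/c$ if $\gamma=1$. In the second case, the constant $\Gamma$ obtained in (3.3) for $c=1$ serves for all $c\ge1$, and we take $c>1\vee(3\Gamma/f_0)^2$. In either case (3.3) shows that eventually $\widehat f\ge f_0/3$ throughout the range. Now (1.2) and (1.3) follow from (3.2) and (3.3). $\square$
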